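# Proton gluonic distributions in a covariant light-front spectator model: exact solution and sharp angular momentum bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the light-front gluon spectator model of the proton without an ansatz for its wave function. If the proton–gluon–spectator vertex is Lorentz covariant, the unpolarized gluon PDF and the spectator mass fix the helicity PDF, the four T-even TMDs and the gluon angular momentum in closed form. For arbitrary form factors and spectator mass spectra, the pair $(J_g,\Delta G)/\langle x\rangle$ fills exactly the open triangle with vertices $(\frac14,1)$, $(\frac12,\frac98)$ and $(\frac12,\frac32)$. We also find the exact range of $J_g$ at a prescribed PDF. The PDF that gave $J_g=0.058$ with a soft-wall wave function requires $0.145<J_g<0.211$ in every covariant version of the model.

## 1. Introduction

Transverse momentum distributions (TMDs) and generalized parton distributions (GPDs) resolve the proton in transverse momentum and position [1,2]. The GPDs also give the angular momentum of its constituents [3]. Data on their gluonic parts are scarce, so many estimates come from models in which the proton splits into a gluon and a spin-1/2 spectator [4,5].

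Choudhary et al. [6–8] combined the helicity structure of the dressed electron [9] with a soft-wall AdS/QCD wave function fitted to the gluon PDF. They obtained the T-even TMDs, the GPDs, a total gluon angular momentum $J_g=0.058$ and a kinetic orbital angular momentum (OAM) $L_g=-0.42$. With another wave function, Tan and Lu found $J_g=0.19$ and $L_g=-0.123$ [10]. Sain et al. changed the soft-wall scale and found $J_g=0.206\pm0.013$ [11]. The predictions thus depend strongly on the ansatz.

In this work we keep the helicity structure and replace the ansatz by Lorentz covariance. Three earlier ideas enter. Hwang and Müller showed that covariance ties the longitudinal and transverse dependence of two-body wave functions [12]. Efremov et al. derived quark TMDs from PDFs in a covariant model of on-shell partons [13]. Writing a PDF as an integral over the boson virtuality is familiar from the equivalent photon approximation [14].

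To our knowledge, the inversion formula (7), the OAM relation (15), the allowed region (17) and the bounds (20) and (24) are new.

## 2. Gluon spectator model

### 2.1 Wave functions and covariance

The gluon carries momentum fraction $x$ and transverse momentum $\mathbf p_\perp$. The spectator has mass $M_X\ge M$, as required by the stability of the proton. We use units $M=1$ and write
$$y=1-x,\qquad r=M_X/M,\qquad m=r-y,\qquad p_\pm=p^1\pm ip^2 .$$
Primes denote $d/dx$. The nonzero light-front wave functions $\psi_{\lambda_g\lambda_X}$ are
$$
\begin{aligned}
\psi^\uparrow_{+1,+\frac12}&=-\sqrt2\,\frac{p_-}{xy}\varphi, &
\psi^\uparrow_{+1,-\frac12}&=\sqrt2\,\frac{m}{y}\varphi, &
\psi^\uparrow_{-1,+\frac12}&=\sqrt2\,\frac{p_+}{x}\varphi,\\
\psi^\downarrow_{-1,-\frac12}&=\sqrt2\,\frac{p_+}{xy}\varphi, &
\psi^\downarrow_{-1,+\frac12}&=\sqrt2\,\frac{m}{y}\varphi, &
\psi^\downarrow_{+1,-\frac12}&=-\sqrt2\,\frac{p_-}{x}\varphi .
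\end{aligned}\tag{1}
$$
We keep the phases of Ref. [9], which amounts to $\mathbf p_\perp\to-\mathbf p_\perp$ in Ref. [6]. The function $\varphi(x,\mathbf p_\perp^2)$ is so far arbitrary.

Up to an overall sign, Eq. (1) is $\varphi\,\bar u(P_X)\,\gamma\!\cdot\!\epsilon^*\,u(P)/\sqrt y$. Let $n$ be the null vector defining the light front, and let $p=P-P_X$. The Fock expansion of Ref. [6] gives $\langle X|A^i|P\rangle=\sqrt{y/x}\,\sum_{\lambda_g}\epsilon^i_{\lambda_g}\psi_{\lambda_g\lambda_X}$. Hence, up to a constant,
$$
n_\mu\epsilon^*_\nu\langle X|F^{\mu\nu}(0)|P\rangle=\frac{\varphi}{\sqrt x}\;n_\mu\epsilon^*_\nu\,\bar u(P_X)\,(p^\mu\gamma^\nu-p^\nu\gamma^\mu)\,u(P).\tag{2}
$$

We call the model *covariant* if $\langle X|F^{\mu\nu}|P\rangle$ is a Lorentz tensor independent of $n$. This is the usual assumption of tree-level spectator models, which neglect rescattering on the Wilson line. It holds if and only if
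$$
\varphi=\sqrt x\,\chi(Q^2),\qquad Q^2=-p^2=\frac{\mathbf p_\perp^2}{y}+s(x),\qquad s(x)=\frac{x(r^2-y)}{y},\tag{3}
$$
for some form factor $\chi$.

Sufficiency is evident from Eq. (2). For necessity, hold $P$, $P_X$ and the spin states fixed and vary
$$n=\big(1+z\bar z,\;z+\bar z,\;i(\bar z-z),\;1-z\bar z\big).$$
The two circular polarizations are proportional to $\partial_zn$ and $\partial_{\bar z}n$, modulo $n$. The bivector $n\wedge\partial_zn$ is a polynomial in $\bar z$ alone, and $n\wedge\partial_{\bar z}n$ is a polynomial in $z$ alone.

Since $m>0$, the spinor matrix on the right of Eq. (2) is nonzero for either helicity. Thus $\varphi/\sqrt x$ is locally both a rational function of $z$ and a rational function of $\bar z$. It is therefore constant on the connected set $p\cdot n>0$. This set covers all $(x,\mathbf p_\perp^2)$ with the given $Q^2$, which proves Eq. (3).

A Gaussian obeys Eq. (3) only if its slope in $\mathbf p_\perp^2$ is proportional to $1/y$. The soft-wall slope, $\ln(1/y)/(2\kappa^2x^2)$, is not.

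In what follows, a covariant model is any incoherent sum or integral of channels of the form (1) and (3). Each channel has its own $r\ge1$ and its own $\chi$. We assume only that the gluon momentum fraction is finite and nonzero.

### 2.2 The PDF determines the form factor

For one channel, define $\rho=|\chi|^2/8\pi^2$ and
$$
V(x)=\int_{s(x)}^\infty\! dQ^2\rho,\qquad U(x)=\int_{s(x)}^\infty\! dQ^2\,[Q^2-s(x)]\,\rho,\qquad \nu=-U'=s'V.\tag{4}
$$
Since $s'=(r^2-y^2)/y^2>0$, the function $s$ maps $(0,1)$ onto $(0,\infty)$. It follows that $\nu\ge0$, $V$ is nonincreasing and $U(1)=0$.

We integrate $|\psi^\uparrow|^2$ with the measure $d^2\mathbf p_\perp/16\pi^3$, using $d^2\mathbf p_\perp=\pi y\,dQ^2$. The unpolarized and helicity PDFs are
$$
G(x)\equiv xg(x)=(1+y^2)U+c_r\nu,\qquad x\Delta g(x)=(1-y^2)U+c_r\nu,\tag{5}
$$
where
$$
c_r=\frac{x^2y\,(r-y)}{r+y}.\tag{6}
$$

The first relation in Eq. (5) is a linear differential equation for $U$. Its homogeneous solution satisfies $h_r'/h_r=(1+y^2)/c_r$. Partial fractions give
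$$
h_r=\frac{m^2}{y}\Big(\frac mx\Big)^{4r/(r-1)^2}\exp\Big[-\frac{2(r+1)}{(r-1)x}\Big]\quad(r>1),\qquad h_1=\frac{x^2}{y}\,e^{-2y/x^2}.
$$
This solution diverges at $x=1$, so the condition $U(1)=0$ leaves only
$$
\boxed{\;U(x)=h_r(x)\int_x^1\frac{G(u)\,du}{c_r(u)h_r(u)},\qquad V=\frac{y\,[G-(1+y^2)U]}{x^2m^2},\qquad \rho\big(s(x)\big)=-\frac{V'}{s'}.\;}\tag{7}
$$
The PDF and the mass therefore fix $|\chi|$ at every $Q^2>0$. They also fix the helicity PDF, through $x\Delta g=G-2y^2U$.

### 2.3 Realistic PDFs are reproduced exactly

Equation (7) defines a model only if $\rho\ge0$. We show that this holds for **every** $r\ge1$ when $G\ge0$ is continuously differentiable on $(0,1)$, vanishes at $x=1$, and
$$
\mathcal N(x)\equiv-\frac{1+y^2}{y}\,G'-2G\quad\text{is nonnegative and nonincreasing.}\tag{8}
$$
For $G=x^{-\lambda}y^k$ one finds
$$\mathcal N=x^{-\lambda}\Big[\frac{\lambda(1+y^2)y^{k-1}}{x}+ky^{k-2}+(k-2)y^k\Big].$$
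Hence condition (8) covers all positive combinations of such terms with $0\le\lambda<1$ and $k\ge2$.

Put $F=G/(1+y^2)$, so that $F'=-y\mathcal N/(1+y^2)^2\le0$. Equation (7) expresses $U(x)$ as an average of $F$ over $(x,1)$, with the normalized weight $h_r(x)h_r'(u)/h_r(u)^2$. Thus $0\le U\le F$ and $V\ge0$.

Next write Eq. (5) as $F=U+\sigma V$, where $\sigma=x^2m^2/[y(1+y^2)]$. One has
$$
s-\sigma=\frac{(r^2-1)(1-y^2)+2rx^2}{1+y^2},\qquad s'-\sigma'=\frac{4(r-y)(1+ry)}{(1+y^2)^2}>0.
$$
Differentiating $F=U+\sigma V$ gives
$$
\sigma V'=(s'-\sigma')(V-\Phi),\qquad \Phi=\frac{y\,\mathcal N}{4(r-y)(1+ry)}.\tag{9}
$$
The function $\Phi$ is nonnegative and nonincreasing, because $\mathcal N$, $y/(1+ry)$ and $1/(r-y)$ all are.

Suppose that $V>\Phi$ at some $x_1$. By Eq. (9), $V$ then increases on all of $(x_1,1)$. This makes $U(x_1)=\int_{x_1}^1 s'V\,dx$ infinite, contradicting $U\le F$. Hence $V'\le0$ and $\rho\ge0$. Finally, $U$ and $V$ both vanish as $x\to1$, so this $\rho$ reproduces Eq. (4) and the given $G$.

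## 3. Transverse Momentum Distributions (TMDs)

We insert Eqs. (1) and (3) into the overlap formulas of Ref. [7]. The four T-even TMDs become
$$
\begin{aligned}
f_1^g&=\frac{x^2m^2+(1+y^2)\mathbf p_\perp^2}{\pi xy^2}\,\rho(Q^2), &\qquad g_{1T}^g&=-\frac{2m}{\pi y}\,\rho(Q^2),\\
g_{1L}^g&=\frac{x^2m^2+(1-y^2)\mathbf p_\perp^2}{\pi xy^2}\,\rho(Q^2), & h_1^{\perp g}&=\frac{4}{\pi xy}\,\rho(Q^2).
\end{aligned}\tag{10}
$$
The sign of $g_{1T}^g$ is opposite to that of Ref. [7] because of the phases in Eq. (1).

The value $\rho(Q^2)$ is given by Eq. (7) at the point $x_*$ where $s(x_*)=Q^2$:
$$
x_*=\tfrac12\Big[\sqrt{(Q^2+r^2-1)^2+4Q^2}-(Q^2+r^2-1)\Big]\ge x.
$$
No transverse width is left to adjust. The $\mathbf p_\perp$ dependence at a given $x$ is read off from the collinear PDF at larger momentum fractions.

## 4. Generalized Parton Distributions (GPDs) and angular momentum

### 4.1 GPDs and orbital angular momentum

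In the DGLAP region $\xi<x<1$, all eight gluon GPDs are overlaps of the wave functions (1) [2,8]. If $\chi$ is real and does not change sign, then $\chi=\pm\sqrt{8\pi^2\rho}$, and Eq. (7) fixes all eight. The results below need only $\xi=t=0$ and hold for any phase of $\chi$.

We normalize the GPDs by $H^g(x,0,0)=G(x)$. At $\xi=0$, the helicity-flip GPD is given by
$$
-\frac{\Delta_-}{2}E^g=x\!\int\!\frac{d^2\mathbf p_\perp}{16\pi^3}\sum\psi^{\uparrow*}(\mathbf p_\perp+y\boldsymbol\Delta_\perp)\,\psi^\downarrow(\mathbf p_\perp).
$$
By Eq. (1), the helicity sum equals $2m\Delta_-\,\varphi^*(\mathbf p_\perp+y\boldsymbol\Delta_\perp)\,\varphi(\mathbf p_\perp)/x$. Hence
$$
E^g(x,0,0)=-4m\!\int\!\frac{d^2\mathbf p_\perp}{16\pi^3}|\varphi|^2=-\beta_r\nu,\qquad \beta_r=\frac{2xy^3}{r+y}.\tag{11}
$$
For the soft-wall function, the middle expression is $x$ times Eq. (23) of Ref. [8], as the normalizations require. For the one-loop electron, $r=1$ and $\rho=\alpha/(2\pi Q^4)$, it gives $\int E^g dx=-\alpha/3\pi$, the known photon contribution [9].

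The canonical OAM density is $y$ times the relative OAM of the pair. The relative OAM is $-1$ in $\psi^\uparrow_{+1,+\frac12}$ and $+1$ in $\psi^\uparrow_{-1,+\frac12}$, so that
$$
\ell_g(x)=-y(1+y)\,U(x).\tag{12}
$$

As in Refs. [6,8], we define
$$
\langle x^k\rangle=\int_0^1x^kg\,dx,\qquad \Delta G=\int_0^1\Delta g\,dx,\qquad J_g=\frac12\int_0^1[H^g+E^g](x,0,0)\,dx,
$$
together with $L_g=J_g-\Delta G$ and $\ell_g=\int_0^1\ell_g(x)\,dx$. Substituting $U(x)=\int_x^1\nu$ and exchanging the integrations gives
$$
(\langle x\rangle,\,\Delta G,\,J_g,\,\ell_g)=\int_0^1dx\;\nu\,(K_A,\,K_\Delta,\,K_J,\,K_\ell),\tag{13}
$$
with
$$
\begin{aligned}
K_A&=2x-x^2+\tfrac13x^3+c_r, &\qquad K_\Delta&=2x-\tfrac12x^2+c_r/x,\\
K_J&=\tfrac12(K_A-\beta_r), & K_\ell&=-2x+\tfrac32x^2-\tfrac13x^3.
\end{aligned}\tag{14}
$$
For one channel, Eqs. (7) and (13) give these quantities directly from the PDF. For several channels, the right side of Eq. (13) is summed over them.

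The kernels satisfy $K_J-K_\Delta-K_\ell=\beta_r/(2y)$. For any form factors and masses, therefore,
$$
L_g-\ell_g=-\frac12\int_0^1\frac{E^g(x,0,0)}{1-x}\,dx>0.\tag{15}
$$
This is a property of the two-body overlaps. It extends to arbitrary $\chi$ and $M_X$ the comparison made by Burkardt and BC for the one-loop electron [15].

### 4.2 The allowed region

Direct substitution of Eq. (14) gives
$$
\begin{aligned}
\tfrac12K_A-K_J&=\frac{xy^3}{r+y},\\
\tfrac12K_A+2K_J-K_\Delta&=\frac{x^2\,[r(1+2y)+y]}{2(r+y)},\\
K_\Delta-\tfrac78K_A-\tfrac12K_J&=\frac{xy^2\,(3r+1-4y)}{4(r+y)}.
\end{aligned}\tag{16}
$$
All three expressions are positive for $0<x<1$ and $r\ge1$. Since $\nu\ge0$, every covariant model obeys
$$
\boxed{\;J_g<\tfrac12\langle x\rangle,\qquad \tfrac78\langle x\rangle+\tfrac12J_g<\Delta G<\tfrac12\langle x\rangle+2J_g.\;}\tag{17}
$$
In the plane $(J_g,\Delta G)/\langle x\rangle$, this is the open triangle with vertices $(\frac14,1)$, $(\frac12,\frac98)$ and $(\frac12,\frac32)$.

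Every point of the triangle occurs. To see this, concentrate $\rho$ near $Q^2=s(x_0)$, so that $\nu$ becomes proportional to $s'(x)\,\theta(x_0-x)$.

- As $x_0\to0$, the ratios tend to those of the kernels at $x=0$, namely $\big(\frac{r}{2(r+1)},\frac{3r+1}{2(r+1)}\big)$. This is $(\frac14,1)$ at $r=1$ and approaches $(\frac12,\frac32)$ as $r\to\infty$.
- As $x_0\to1$, the weight concentrates at $x=1$, because $s'$ is not integrable there. At that point $(K_A,K_\Delta,K_J)=(\frac43,\frac32,\frac23)$, which gives $(\frac12,\frac98)$.

Adding channels forms convex combinations of the ratios. The attainable set is thus convex and approaches all three vertices, so it is the whole open triangle.

Evaluating ratios at the vertices gives the optimal bounds
$$
\frac14<\frac{J_g}{\langle x\rangle}<\frac12,\qquad 1<\frac{\Delta G}{\langle x\rangle}<\frac32,\qquad -1<\frac{L_g}{\langle x\rangle}<-\frac58,\qquad \frac94<\frac{\Delta G}{J_g}<4.\tag{18}
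$$

### 4.3 The range of $J_g$ at a given PDF

The shape of the PDF raises the lower bound. For a bounded function $v(x)$, define
$$
R_v(x)=-\beta_1(x)-c_1(x)v(x)-\int_0^x[1+(1-u)^2]\,v(u)\,du .
$$
The dependence on the mass is contained in
$$
\beta_1-\beta_r=\frac{2(r-1)xy^3}{(1+y)(r+y)},\qquad c_r-c_1=\frac{2(r-1)x^2y^2}{(1+y)(r+y)}.
$$
Equations (5) and (11) then give, for each channel,
$$
2J_g-\int_0^1(1+v)\,G\,dx=\int_0^1dx\;\nu\left[R_v+\frac{2(r-1)\,xy^2\,(y-xv)}{(1+y)(r+y)}\right].\tag{19}
$$

**A bound in terms of moments.** Take $v=-\frac12+2x-4x^3$. Then
$$
R_v=\frac{x^4\,(30-81x+208x^2-140x^3)}{30\,(2-x)},\qquad y-xv=\Big(2x^2-\frac12\Big)^2+\frac34-\frac x2 .
$$
The cubic is at least $30-81x+68x^2$, which has negative discriminant. Both expressions are therefore positive, and every covariant model obeys
$$
\boxed{\;J_g>\tfrac14\langle x\rangle+\langle x^2\rangle-2\langle x^4\rangle.\;}\tag{20}
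$$

**The optimal bound.** Now take $v=w$, where
$$
w(x)=-\frac{1}{c_1(x)h_1(x)}\int_0^xh_1\beta_1'\,du,\qquad J_{\min}[g]\equiv\frac12\int_0^1(1+w)\,G\,dx.\tag{21}
$$
This $w$ solves $(c_1w)'+(1+y^2)w=-\beta_1'$. Once $w$ is known to be bounded, it follows that $R_w=0$.

To bound $w$, put $a=1+y^2+c_1'$. Then $c_1h_1=\int_0^xh_1a\,du$, and
$$
a-2\beta_1'=8xy,\qquad a+4\beta_1'=\frac{4y\,(2-7y+4y^2+7y^3)}{(1+y)^2}.
$$
Since $y^3\ge y^2-y/4$, the last cubic is at least $2-\frac{35}{4}y+11y^2$, which is positive. Thus $-a/2\le-\beta_1'\le a/4$, and Eq. (21) gives $-\frac12\le w\le\frac14$.

We insert $\nu=s'V$ and $w\le\frac14$ into Eq. (19) and obtain
$$
J_g-J_{\min}\ge(r-1)\int_0^1V\,(r-1+x)\,q(x)\,dx,\qquad q=\frac{x\,(1-\frac54x)}{2-x}.\tag{22}
$$
The function $q$ changes sign once, from positive to negative, at $x=\frac45$. Since $V$ is nonincreasing, $[V(x)-V(\frac45)]\,q(x)\ge0$. The integral in Eq. (22) is therefore at least
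$$
V(\tfrac45)\Big[(r-1)\big(\tfrac{17}{8}-3\ln2\big)+\big(\tfrac{25}{6}-6\ln2\big)\Big]\ge0,\tag{23}
$$
where we used $\ln2<25/36<17/24$. Summing over channels yields
$$
\boxed{\;J_{\min}[g]\le J_g<\tfrac12\langle x\rangle.\;}\tag{24}
$$

For any PDF satisfying the conditions of Sec. 2.3, **the attainable values of $J_g$ are exactly this interval**. Indeed, that section supplies a one-channel model with this PDF for each $r$. At $r=1$, Eq. (19) gives $J_g=J_{\min}$. At large $r$,
$$
\frac{\langle x\rangle}{2}-J_g=\frac12\int_0^1\beta_r\nu\,dx\le\frac1r\int_0^1U\,dx\le\frac{\langle x\rangle}{r}\to0.
$$
Mixing two such models leaves the PDF unchanged and produces all intermediate values.

For these PDFs the simple bound (20) is nearly optimal. The choice $v=-\frac12+2x$ has $R_v=-x^4(6-5x)/[2(2-x)]<0$. Applying Eq. (19) at $r=1$ gives $J_{\min}<\frac14\langle x\rangle+\langle x^2\rangle$. Equation (20) thus misses the optimum by less than $2\langle x^4\rangle$.

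### 4.4 Comparison with earlier results

The fit to NNPDF3.0 at 2 GeV used in Refs. [6–8] is
$$
G=2(2.088)^2\,x^{0.94}y^{5.76}\left[\frac{0.16\,(1+y^2)}{\ln(1/y)}+(0.985-0.938\,y)^2\right].
$$
The inequalities $\sqrt y\le x/\ln(1/y)\le(1+y)/2$ bracket its moments between sums of Beta functions. Over $0<x<1$ they give $\langle x\rangle\simeq0.42$, $\langle x^2\rangle\simeq0.048$ and $\langle x^4\rangle\simeq0.0033$. For these central fit parameters, Eqs. (17) and (20) imply
$$
0.145<J_g<0.211.\tag{25}
$$
No covariant wave function and no mass spectrum can therefore give $J_g=0.058$ with this PDF. The values $L_g=-0.42$ and $\ell_g=-0.38$ of Ref. [8] also have the opposite ordering to Eq. (15).

The last bound in Eq. (18) needs no knowledge of the PDF. The table uses published central values, with $\Delta G=J_g-L_g$ in the first two rows.

| Model | $J_g$ | $\Delta G$ | $\Delta G/J_g$ |
|---|---|---|---|
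| Choudhary et al. [6] | 0.058 | 0.48 | 8.2 |
| Tan and Lu [10] | 0.19 | 0.31 | 1.6 |
| Sain et al. [11] | 0.206 | 0.42 | 2.0 |
| Any covariant model | | | between 2.25 and 4 |

All three central values lie outside the covariant range, although the last is close to it.

The interval (25) contains the lattice value $J_g=0.187(46)(10)$ [16] and lies below the value $0.255(13)$ of Ref. [17]. Equation (18) also requires $\Delta G>0.42$, which exceeds the lattice estimate $0.251(47)(16)$ [18]. If $\Delta G<\langle x\rangle$ is confirmed, no change of form factor or spectator mass can repair the covariant model. The helicity structure (1) would itself have to change, for example through a Pauli coupling as in Ref. [5].

## 5. Conclusion

We have solved the covariant gluon spectator model with vector coupling for an arbitrary form factor. At fixed spectator mass, the gluon PDF determines the helicity PDF, the T-even TMDs, the angular momenta and, for a nodeless real form factor, the DGLAP-region GPDs. For an arbitrary mass spectrum, Eq. (17) gives the exact allowed region of $J_g$ and $\Delta G$, and Eq. (24) gives the exact range of $J_g$ at a given PDF.

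These results concern the class of models defined in Sec. 2.1 and are not bounds on QCD itself. Pauli couplings, higher spectator spins, rescattering and the ERBL region are not treated.
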